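\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\mt}{\tilde m}

\begin{document}

\title{AN ELECTRON EDM BOUND ON SUPERSYMMETRIC\\
CP VIOLATION IN PENGUIN B DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove at leading order that, in the minimal supergravity model, the
CP violating stop contribution to $b\to sg$ is bounded by a fixed multiple
of the stop contribution to the electron electric dipole moment (EDM).
The multiple does not depend on the soft masses, the phases or $\tan\beta$,
and it is optimal to within $17\%$. Barring cancellations in the EDM, the
stop loop shifts the direct CP asymmetries of $B^\pm\to\phi K^\pm$ and
$K^0\pi^\pm$ by at most $0.4\%$ and $0.2\%$, for any strong phases.
\end{abstract}

\section{Introduction}

LHCb and Belle~II are testing CP violation in pure penguin decays, and the
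direct asymmetry of $B^\pm\to K^0\pi^\pm$ is now measured with per cent
precision \cite{lhcb}. The standard model (SM) predicts small asymmetries
in these modes. A recent estimate for $B^\pm\to\phi K^\pm$ has magnitude
$(1.4\pm0.5)\%$ \cite{fgv}. To interpret a deviation, one needs the largest
effect that a given model can produce.

For the minimal supergravity model (mSUGRA), Keum \cite{keum}, building on
Ref.~\cite{goto}, found that a complex chromomagnetic coefficient $C_8$
allows asymmetries of up to $15\%$ in $\phi K^\pm$ and $20\%$ in
$K^0\pi^\pm$. The limit on the electron electric dipole moment (EDM) has
since fallen by a factor of a thousand \cite{jila}. Later numerical studies
found small CP violating effects in mSUGRA, at chosen points or within finite
mass ranges \cite{scans}. For example, $A_{CP}(b\to s\gamma)\ll10^{-3}$ at
one best-fit point \cite{aegm}, while less constrained models with EDM
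cancellations still reach the per cent level \cite{aegm,aem}.

The closest earlier work is that of Altmannshofer, Buras and Paradisi
\cite{abp}; see also Ref.~\cite{nr}. They observed that $\im C_8$ and the
two-loop Barr--Zee EDM \cite{ckp} are both proportional to $\im(\mu A_t)$.
They scanned a flavor blind model with stops and higgsinos below 1~TeV.
Scaled linearly to the present EDM limit, their results allow a shift of the
mixing-induced asymmetry $S_{\phi K_S}$ of $0.002$ for a pseudoscalar mass
$M_A\le1$~TeV and $0.02$ for $M_A\le3$~TeV. As they point out, the
constraint disappears as $M_A\to\infty$.

In this paper we turn that correlation into an inequality valid for every
spectrum. We then show that the renormalization group equations (RGEs) of
mSUGRA close the escape through large $M_A$. To our knowledge this gives the
first bound on these asymmetries in mSUGRA that needs neither a scan nor a
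choice of mass range.

\section{Limits on New Physics Effects in the mSUGRA Model}

At the unification scale $M_G$ the model has a common scalar mass $m_0$,
gaugino mass $M$ and trilinear coupling $A_0$. We take $M$ and $B\mu$ real
and positive, so the two physical phases are those of $A_0$ and $\mu$.
The stop masses are $m_1\le m_2$, and $X_t=A_t-\mu^*\cot\beta$. We use
$v=246.2$~GeV and
\begin{equation}
{\cal H}_{\rm eff}\supset-\frac{4G_F}{\sqrt2}\,\lambda_t\,C_8\,
\frac{g_s}{16\pi^2}\,m_b\,\bar s_L\sigma^{\mu\nu}T^ab_R\,G^a_{\mu\nu},
\qquad \lambda_t=V_{tb}V_{ts}^* .
\end{equation}

Every quantity is taken at its leading order. We use one-loop RGEs with
third-generation Yukawa couplings, tree-level electroweak breaking at the
superpartner scale $Q$, one-loop matching for $C_8$, and the lowest order in
gaugino--higgsino mixing. The $W$ and $H^\pm$ contributions to $C_8$ are then
real. The imaginary part comes from the higgsino--stop loop $C_8^t$ and from
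loops containing a gaugino, $C_8^g$. The four-quark operators are insensitive
to the new phases \cite{abp}. We neglect $m_s/m_b$, and the $O(\alpha)$
effect of the photon dipole on hadronic decays.

The experimental input is \cite{jila}
\begin{equation}
|d_e|<d_0=4.1\times10^{-30}\ e\,{\rm cm}=2.08\times10^{-16}\ e\,{\rm GeV}^{-1}.
\end{equation}
Let $d_e^t$ be the photon Barr--Zee contribution of the stops, and let
$d_e^\chi$ and $d_e^B$ be the one-loop chargino term and the one-loop bino
term proportional to $\im A_0$. We define
\begin{equation}
N=\max\{|d_e^t|,\,|d_e^\chi|,\,|d_e^B|\}/d_0 .
\end{equation}
If $N>1$, the other contributions to $d_e$ must cancel one of these to one
part in $N$. The usual assumption of no cancellations is $N\le1$.

Our results are the following.

\medskip\noindent
(i) For arbitrary masses, phases, stop mixing and $\tan\beta$, with or
without universality,
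\begin{equation}
|\im C_8^t|\le\frac{6\pi^3v^2}{\alpha m_e}\,R_0\,
\max\left\{1,\frac{M_A^2}{3(m_1^2+2|\mu|^2)}\right\}
\left|\frac{d_e^t}{e}\right| ,
\label{r1}
\end{equation}
where, with ${\rm Cl}_2$ the Clausen function,
\begin{equation}
R_0=\frac{9}{2\,[\,4\sqrt3\,{\rm Cl}_2(2\pi/3)+3-6\ln3\,]}=4.105 .
\label{R0}
\end{equation}

\noindent
(ii) In mSUGRA, suppose that no sfermion soft mass squared is negative
between $Q$ and $M_G$. Then, for any $A_0$ and any $y_t,y_b,y_\tau$,
\begin{equation}
M_A^2\le3(m_1^2+|\mu|^2)-cM^2+3m_t|X_t|+\tfrac12M_Z^2 .
\label{r2}
\end{equation}
Here $c$ depends only on the gauge couplings, and $c\simeq8$ for $Q=2$~TeV.
The maximum in Eq.~(\ref{r1}) therefore equals one whenever
\begin{equation}
3m_t|X_t|+\tfrac12M_Z^2\le cM^2+3|\mu|^2 ,
\label{mix}
\end{equation}
and in that case
\begin{equation}
|\im C_8^t(Q)|\le2.6\times10^{-3}\,|d_e^t|/d_0\le2.6\times10^{-3}\,N .
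\label{main}
\end{equation}
The coefficient of $|d_e^t|$ cannot be lowered by more than $17\%$.

Condition (\ref{mix}) is weak. The LHC gluino limit of about 2~TeV
\cite{pdg} requires $M\gtrsim1$~TeV, and for $c\simeq8$ the condition then
holds for all $|X_t|\le17$~TeV. Where it fails, the right side of
Eq.~(\ref{main}) is multiplied by at most $1+m_t|X_t|/(m_1^2+2|\mu|^2)$.

\medskip\noindent
(iii) Suppose in addition that $\tan\beta\ge3$ and that $y_b$ and $y_\tau$
can be neglected in the running of the soft terms. With the gauge couplings
at $Q=2$~TeV,
\begin{equation}
|\im C_8^g(Q)|\le(0.8+5\ell)\times10^{-4}\,N,\qquad
\ell=\ln\left(1+\frac{\mt^2}{4M_3^2}\right).
\label{r3}
\end{equation}
Here $M_3$ is the gluino mass, and $\mt$, defined below, is essentially the
first-generation squark mass. One has $\ell<2$ for $\mt\le5M_3$.

\medskip\noindent
(iv) For any strong phases, Eq.~(\ref{main}) limits the shifts of the direct
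asymmetries caused by the stop loop to
\begin{equation}
|\Delta A_{CP}(\phi K^\pm)|\le0.4\%\times N,\qquad
|\Delta A_{CP}(K^0\pi^\pm)|\le0.2\%\times N .
\label{r4}
\end{equation}
Under the assumptions of (iii), with $\mt\le5M_3$, the complete one-loop
coefficient gives at most $0.6\%\times N$ and $0.3\%\times N$. These numbers
use leading-order QCD factorization for the modulus of the dipole matrix
element.

\subsection{The stop loops}

We begin with (i). The higgsino--stop amplitude with the chirality flip on
the internal line is the second term of Eq.~(20) of Ref.~\cite{dgg}. The
terms with the flip on the external line are real. Its loop function is
\[
F(x)=\frac{1+x}{2(x-1)^2}-\frac{x\ln x}{(x-1)^3}
=\int_0^1\frac{y(1-y)\,dy}{yx+1-y}.
\]
For complex parameters the amplitude carries the phase of $\mu X_t$, and
$\im(\mu X_t)=\im(\mu A_t)$. Inserting the stop mixing angle,
$|\sin\theta_t\cos\theta_t|=m_t|X_t|/(m_2^2-m_1^2)$, we have
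\begin{equation}
|\im C_8^t|=\frac{m_t^2\,|\im(\mu A_t)|}{2\sin\beta\cos\beta}\,
\frac{P(m_1^2)-P(m_2^2)}{m_2^2-m_1^2},\qquad
P(w)=\frac{F(w/|\mu|^2)}{|\mu|^2}.
\label{c8}
\end{equation}
The Barr--Zee term is Eq.~(6) of Ref.~\cite{ckp}, multiplied by the factor
two of the erratum:
\begin{equation}
\left|\frac{d_e^t}{e}\right|=\frac{\alpha m_e}{12\pi^3v^2}\,
\frac{m_t^2\,|\im(\mu A_t)|}{\sin\beta\cos\beta}\,
\frac{E(m_1^2)-E(m_2^2)}{m_2^2-m_1^2},\qquad
E(w)=\frac{G(w/M_A^2)}{M_A^2}.
\label{bz}
\end{equation}
With $u=x(1-x)$, the two-loop function is
\begin{equation}
G(z)=\int_0^1dx\,\frac{u\ln(z/u)}{z-u}
=\int_0^1dx\int_0^\infty\frac{u\,dk}{(k+z)(k+u)} .
\label{G}
\end{equation}
The phases, the mixing angle and $\tan\beta$ cancel between
Eqs.~(\ref{c8}) and (\ref{bz}), leaving
\begin{equation}
|\im C_8^t|=\frac{6\pi^3v^2}{\alpha m_e}\,R\left|\frac{d_e^t}{e}\right|,
\qquad
R=\frac{\int_{m_1^2}^{m_2^2}[-P'(w)]\,dw}{\int_{m_1^2}^{m_2^2}[-E'(w)]\,dw}.
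\label{R}
\end{equation}
Both integrands are positive, so it is enough to compare them at each $w$.

For the numerator, drop the term $(1-y)^2|\mu|^4$ from the squared
denominator:
\[
-P'(w)=\int_0^1\frac{y^2(1-y)\,dy}{[yw+(1-y)|\mu|^2]^2}
\le\frac1w\int_0^1dy\left[\frac{w}{1-y}+\frac{2|\mu|^2}{y}\right]^{-1}.
\]
The last integrand is half the harmonic mean of two positive linear
functions of $y$, so it is concave. By Jensen's inequality its integral is
at most its value at $y=1/2$. Hence
\begin{equation}
-P'(w)\le\frac{1}{2w(w+2|\mu|^2)} .
\label{Pb}
\end{equation}

For the denominator, differentiate Eq.~(\ref{G}) and rescale $k$:
\[
-E'(w)=\frac{\gamma(M_A^2/w)}{w^2},\qquad
\gamma(\zeta)=\int_0^1dx\int_0^\infty\frac{u\,ds}{(1+s)^2(s+u\zeta)} .
\]
The integrand shows that $\gamma(\zeta)$ decreases with $\zeta$ and that
$\zeta\gamma(\zeta)$ increases. Thus
$\gamma(\zeta)\ge\gamma(3)\min\{1,3/\zeta\}$. With Eq.~(\ref{Pb}) this
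gives, for all $w\ge m_1^2$,
\[
\frac{P'(w)}{E'(w)}\le\frac{1}{2\gamma(3)}\,
\frac{\max\{w,\,M_A^2/3\}}{w+2|\mu|^2}
\le\frac{1}{2\gamma(3)}
\max\left\{1,\frac{M_A^2}{3(m_1^2+2|\mu|^2)}\right\}.
\]
This is Eq.~(\ref{r1}) with $R_0=1/[2\gamma(3)]=-9/[2G'(1/3)]$. The case
$m_1=m_2$ follows by continuity.

To evaluate $R_0$, write $G(z)=z\Phi(z)-\ln z-2$. For $z>1/4$, $\Phi$ is the
standard two-loop vacuum function \cite{dt}
\[
\Phi(z)=\int_0^1dx\,\frac{\ln(z/u)}{z-u}
=\frac{4\,{\rm Cl}_2(\vartheta)}{\sqrt{4z-1}},\qquad
\sin\frac\vartheta2=\frac{1}{2\sqrt z}.
\]
Since ${\rm Cl}_2'(\vartheta)=\frac12\ln z$ and
$d\vartheta/dz=-1/(z\sqrt{4z-1})$,
\[
G'(z)=\frac{(2z-1)\Phi(z)-2\ln z}{4z-1}-\frac1z .
\]
At $z=1/3$ we have $\vartheta=2\pi/3$ and ${\rm Cl}_2(2\pi/3)=0.67663$, so
$G'(1/3)=-1.0961$. This gives Eq.~(\ref{R0}) and proves (i).

\subsection{The pseudoscalar mass}

For (ii) we use combinations of soft masses in which the top Yukawa coupling
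cancels. This idea is familiar from sparticle sum rules \cite{mr}. We need
inequalities that also survive large $y_b$ and $y_\tau$.

Let $\sigma=\ln(M_G/Q)/8\pi^2$ and $\xi_a=g_a^2(Q)/g_a^2(M_G)=M_a/M$.
The one-loop RGEs \cite{martin} integrate to
\begin{align*}
m_{H_u}^2&=m_0^2+a_HM^2-3\Delta_t, &
m_{H_d}^2&=m_0^2+a_HM^2-3\Delta_b-\Delta_\tau,\\
m_U^2&=m_0^2+a_UM^2-2\Delta_t, &
m_Q^2&=m_0^2+a_QM^2-\Delta_t-\Delta_b,\\
m_D^2&=m_0^2+a_DM^2-2\Delta_b, &
m_L^2&=m_0^2+a_HM^2-\Delta_\tau,\\
m_E^2&=m_0^2+k_1M^2-2\Delta_\tau
\end{align*}
for the Higgs doublets and the third generation. The gauge terms are
\begin{gather*}
k_3=\tfrac89(\xi_3^2-1),\qquad k_2=\tfrac32(1-\xi_2^2),\qquad
k_1=\tfrac2{11}(1-\xi_1^2),\\
a_Q=k_3+k_2+\tfrac1{36}k_1,\quad a_U=k_3+\tfrac49k_1,\quad
a_D=k_3+\tfrac19k_1,\quad a_H=k_2+\tfrac14k_1 .
\end{gather*}
They vanish at $\sigma=0$ and increase with $\sigma$. The Yukawa terms obey
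\[
\frac{d\Delta_f}{d\sigma}=y_f^2\,(\Sigma_f+|A_f|^2),\qquad\Delta_f(0)=0,
\]
with $\Sigma_t=m_Q^2+m_U^2+m_{H_u}^2$, $\Sigma_b=m_Q^2+m_D^2+m_{H_d}^2$ and
$\Sigma_\tau=m_L^2+m_E^2+m_{H_d}^2$.

The $\Sigma_f$ need not be positive, because the Higgs soft masses squared
can turn negative. Nevertheless,
\begin{equation}
3\Delta_b+\Delta_\tau\ge0,\qquad \Delta_\tau+\tfrac38a_DM^2\ge0 .
\label{barrier}
\end{equation}
To see this, note that a function which starts at zero, and is nondecreasing
wherever it is negative, never becomes negative. If
$3\Delta_b+\Delta_\tau<0$, then $m_{H_d}^2>0$. So $\Sigma_b$ and
$\Sigma_\tau$ are positive and $3\Delta_b+\Delta_\tau$ is nondecreasing.
This proves the first inequality. For the second, $m_D^2\ge0$ gives
$3\Delta_b\le\frac32(m_0^2+a_DM^2)$, and therefore
\[
\Sigma_\tau=3m_0^2+(2a_H+k_1)M^2-3\Delta_b-4\Delta_\tau
\ge-4\left(\Delta_\tau+\tfrac38a_DM^2\right).
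\]
If the last bracket is negative, then $\Sigma_\tau>0$ and both of its terms
are nondecreasing. This proves the second inequality.

Electroweak breaking requires
\[
M_A^2=m_{H_u}^2+m_{H_d}^2+2|\mu|^2,\qquad
m_{H_u}^2+|\mu|^2=M_A^2\cos^2\beta+\tfrac12M_Z^2\cos2\beta\ge-\tfrac12M_Z^2 .
\]
Substituting the soft masses, we obtain two identities without $\Delta_t$:
\begin{align}
M_A^2&=3m_U^2+3|\mu|^2-3(a_U-a_H)M^2-(3\Delta_b+\Delta_\tau)
-(m_{H_u}^2+|\mu|^2),\\
M_A^2&=3m_Q^2+2|\mu|^2-m_0^2-(3a_Q-2a_H)M^2-\Delta_\tau .
\end{align}
By Eq.~(\ref{barrier}) they imply
\begin{gather}
M_A^2\le3\min\{m_Q^2,m_U^2\}+3|\mu|^2-cM^2+\tfrac12M_Z^2,\\
c=\min\{\,3(a_U-a_H),\ 3a_Q-2a_H-\tfrac38a_D\,\}.\nonumber
\end{gather}
The diagonal entries of the stop mass matrix exceed $m_Q^2$ and $m_U^2$,
since $m_t^2$ is larger than the $D$-terms. Hence
$m_1^2\ge\min\{m_Q^2,m_U^2\}-m_t|X_t|$, and Eq.~(\ref{r2}) follows.

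At $Q=2$~TeV we take $(\xi_1,\xi_2,\xi_3)=(0.47,\,0.85,\,2.1)$. Then
$(k_1,k_2,k_3)=(0.14,\,0.42,\,3.03)$ and $c=7.9$. The value of $c$ falls
slowly with $Q$, to about 4 at 50~TeV. Finally,
\[
\frac{6\pi^3v^2}{\alpha m_e}\,\frac{d_0}{e}=6.28\times10^{-4}
\]
for $\alpha=1/137.04$. Multiplying by $R_0$ gives $2.58\times10^{-3}$, which
is Eq.~(\ref{main}).

The bound is nearly reached in the focus point region \cite{focus}. Take
$M,|\mu|\ll m_0$ and $\tan^2\beta\gg1$, with $y_b$ and $y_\tau$ still small.
Then $m_{H_u}^2/m_0^2\to0$, so $\Delta_t\to m_0^2/3$ and
$m_1^2:m_2^2:M_A^2\to1:2:3$. Also $P(w)\to1/(2w)$, and Eq.~(\ref{R}) gives
\[
R\to\frac{3/4}{G(1/3)-G(2/3)}=\frac{0.75}{0.6612-0.4424}=3.43>0.83\,R_0 .
\]
This completes the proof of (ii).

\subsection{The gaugino loops}

For (iii) put $\mt^2=m_0^2+k_3M^2$. Without $y_b$ in the running, the
right-handed down squarks are degenerate, with $m_D^2\ge\mt^2$. The doublet
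aligned with the top quark has mass squared $m_Q^2$. The other two have
$m_q^2=m_0^2+a_QM^2\ge\mt^2$. From $m_U^2\ge0$ we get
$2\Delta_t\le m_0^2+a_UM^2\le m_q^2$. The argument used for
Eq.~(\ref{barrier}) gives $\Delta_t\ge0$, since $\Delta_t<0$ implies
$\Sigma_t>0$. It follows that
\begin{equation}
\tfrac12m_q^2\le m_Q^2\le m_q^2,\qquad
|\mu|^2\le\frac{3\Delta_t\tan^2\beta}{\tan^2\beta-1}
\le\tfrac{27}{16}(m_0^2+a_UM^2)\le2\mt^2 .
\label{masses}
\end{equation}
The gaugino masses are real, so the RGEs give
$\im A_t=\im A_0\exp(-6\int y_t^2d\sigma)$ and $\im A_e=\im A_d=\im A_0$.
They also give $\im A_b=\im A_0-\frac16(\im A_0-\im A_t)$. Thus
$\im A_b=\kappa\im A_0$ with $5/6\le\kappa\le1$.

Write $\langle w,m\rangle=yw+(1-y)|m|^2$ and define
\[
K_n(w,w';m)=\int_0^1\frac{y^{3-n}(1-y)^n\,dy}
{\langle w,m\rangle\langle w',m\rangle},\qquad
L_n(w;m)=\int_0^1\frac{y^{3-n}(1-y)^n\,dy}
{\langle w,m\rangle\langle w,\mu\rangle}.
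\]
The standard one-loop dipole amplitudes \cite{dgg,oneloop} and CKM unitarity
give $C_8^g=\frac14v^2\,[\,T(m_Q^2,A_b)-T(m_q^2,A_d)\,]$, up to real terms,
where
\begin{align*}
T(w,A)={}&(A-\mu^*\tan\beta)\Big[g_s^2M_3\big(\tfrac13K_1+3K_2\big)(w,m_D^2;M_3)
+\tfrac19g'^2M_1K_1(w,m_D^2;M_1)\Big]\\
&+\mu^*\tan\beta\Big[\tfrac32g^2M_2L_2(w;M_2)+\tfrac16g'^2M_1L_2(w;M_1)\Big].
\end{align*}
The four terms are the gluino, bino, wino--higgsino and bino--higgsino loops.
We have omitted their signs, because each is bounded in modulus. In the same
notation
\begin{align*}
|d_e^\chi/e|&=\frac{g^2m_e}{16\pi^2}\,M_2\,|\im\mu|\tan\beta\;L_3(m_L^2;M_2),\\
|d_e^B/e|&=\frac{g'^2m_e}{16\pi^2}\,M_1\,|\im A_0|\;K_1(m_L^2,m_E^2;M_1).
\end{align*}

We first bound $C_8^g$ from above. By Eq.~(\ref{masses}),
$K_n(m_q^2)\le K_n(m_Q^2)\le2K_n(m_q^2)$, with the other arguments fixed. So
for $0\le\kappa\le1$,
\[
|\kappa K_n(m_Q^2)-K_n(m_q^2)|\le K_n(\mt^2,\mt^2;m),\qquad
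|L_2(m_Q^2)-L_2(m_q^2)|\le L_2(\tfrac12\mt^2;m).
\]
We also use
\begin{equation}
\int_0^1\frac{(1-y)^2\,dy}{y+(1-y)r}=\int_0^\infty\frac{dt}{(1+t)^3(t+r)}
\le\int_0^{1/2}\frac{dt}{t+r}=\ln\Big(1+\frac1{2r}\Big).
\label{log}
\end{equation}
The inequality holds because $1/(t+r)$ decreases, while the weight
$(1+t)^{-3}$ is at most one and has integral $1/2$. In $K_2$ use
$\langle w,m\rangle^2\ge yw\,[yw+2(1-y)m^2]$, and in $L_2$ use
$\langle w,\mu\rangle\ge yw$. With $\ell_a=\ln(1+\mt^2/4M_a^2)$,
Eq.~(\ref{log}) then gives
\[
K_2(\mt^2,\mt^2;M_3)\le\frac{\ell_3}{\mt^4},\qquad
L_2(\tfrac12\mt^2;M_a)\le\frac{4\ell_a}{\mt^4}.
\]
In addition $K_1(\mt^2,\mt^2;m)\le1/(2\mt^4)$. Therefore
\begin{equation}
|\im C_8^g|\le\frac{v^2}{4\mt^4}\Big\{|\im\mu|\tan\beta\,
\big[W+6g^2M_2\ell_2+\tfrac23g'^2M_1\ell_1\big]+|\im A_0|\,W\Big\},
\label{cg}
\end{equation}
where $W=g_s^2M_3(\frac16+3\ell_3)+\frac1{18}g'^2M_1$.

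Next we bound the EDM terms from below. The values of $\xi_a$ give
$m_L^2,m_E^2\le\mt^2$, $M_2^2\le\mt^2/2$ and $M_1^2\le\mt^2/8$. By
Eq.~(\ref{masses}), the denominator of $L_3$ is at most
$\frac12(1+y)(2-y)\,\mt^4\le\frac98\mt^4$. Hence
\[
\mt^4L_3\ge\frac29,\qquad
\mt^4K_1\ge\int_0^1\frac{y^2(1-y)\,dy}{[y+(1-y)/8]^2}=0.27>\frac14 .
\]
We use these to eliminate $\im\mu$ and $\im A_0$ from Eq.~(\ref{cg}):
\[
|\im C_8^g|\le\frac{4\pi^2v^2}{m_e}\,\frac{d_0}{e}\,N
\left\{\frac92\,\frac{W+6g^2M_2\ell_2+\frac23g'^2M_1\ell_1}{g^2M_2}
+\frac{4W}{g'^2M_1}\right\}.
\]
The prefactor is $9.73\times10^{-7}N$. The couplings are in the ratio
$g_s^2M_3:g^2M_2:g'^2M_1=\xi_3^2:\xi_2^2:\frac35\xi_1^2=33.3:5.45:1$.
Also $\ell_3=\ell$, $\ell_2\le\ell+1.81$ and $\ell_1\le\ell+3.0$. The curly
bracket is thus at most $78+510\,\ell$, which proves (iii).

\subsection{The CP asymmetries}

Let $\bar A$ and $A$ be the amplitudes for $B^-\to f$ and $B^+\to\bar f$, so
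that
\[
A_{CP}=\frac{|\bar A|^2-|A|^2}{|\bar A|^2+|A|^2}.
\]
We separate the term proportional to $\eta=\im C_8(m_b)$:
\[
\bar A=\bar A^{(0)}+i\eta\,\lambda_t\,h_f,\qquad
A=A^{(0)}-i\eta\,\lambda_t^*\,h_f .
\]
Here $h_f$ is the dipole matrix element. The amplitudes $\bar A^{(0)}$ and
$A^{(0)}$ contain everything else, including charm loops, annihilation and
the CKM phase. We define $\Delta A_{CP}=A_{CP}-A_{CP}|_{\eta=0}$. Then,
without any expansion,
\begin{equation}
|\Delta A_{CP}|\le2b_f|\eta|,\qquad
b_f=\frac{|\lambda_th_f|}{{\cal A}_f},\qquad
{\cal A}_f^2=\frac{|\bar A|^2+|A|^2}{2}.
\label{acp}
\end{equation}
To prove this, let $\Pi$ and $\Pi_0$ be the projectors on the vectors
$a=(\bar A,A)$ and $a_0=(\bar A^{(0)},A^{(0)})$ in $\mathbb C^2$. Then
$\Delta A_{CP}={\rm tr}\,[\sigma_3(\Pi-\Pi_0)]$, with $\sigma_3$ a Pauli
matrix. The eigenvalues of $\Pi-\Pi_0$ are $\pm\sin\theta$, where $\theta$
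is the angle between the two complex lines. So
$|\Delta A_{CP}|\le2\sin\theta$. The distance from $a$ to the line through
$a_0$ is $|a|\sin\theta$, and it cannot exceed
$|a-a_0|=\sqrt2\,|\eta\lambda_th_f|$. Since $|a|=\sqrt2\,{\cal A}_f$,
Eq.~(\ref{acp}) follows.

The quantity ${\cal A}_f$ is measured, through
${\cal B}=\tau_B\,p\,{\cal A}_f^2/(8\pi m_B^2)$, where $p$ is the decay
momentum. Only $|h_f|$ has to be calculated. At leading order in QCD
factorization \cite{bn},
\begin{align*}
|h_{\phi K}|&=\frac{G_F}{\sqrt2}\,2m_Bp\,f_\phi F_+^{BK}\;
\frac{2\alpha_s}{9\pi}\,I_\phi,\\
|h_{K^0\pi}|&=\frac{G_F}{\sqrt2}\,m_B^2\,f_KF_0^{B\pi}\;
\frac{2\alpha_s}{9\pi}\,(I_K+r_\chi^K).
\end{align*}
Here $I_{\phi,K}$ is the average of $1/(1-x)$ over the light-cone
distribution of the emitted meson, and $r_\chi^K$ is the chiral enhancement
factor. We take $\alpha_s(m_b)=0.225$, $|\lambda_t|=0.041$, $r_\chi^K=1.5$
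and $\tau_B=1.638$~ps. The other inputs, the measured branching ratios
\cite{pdg} and the results are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\phi K^\pm$ & $K^0\pi^\pm$\\
\hline
decay constant (GeV) & 0.23 & 0.156\\
form factor & 0.35 & 0.26\\
$I$ & 3.6 & 3.9\\
${\cal B}\times10^6$ & 8.8 & 23.9\\
${\cal A}_f$ ($10^{-8}$ GeV) & 3.14 & 5.07\\
$|\lambda_th_f|$ ($10^{-8}$ GeV) & 4.14 & 3.28\\
$b_f$ & 1.32 & 0.65\\
\hline
\end{tabular}
\end{center}

The imaginary part of $C_8$ runs multiplicatively \cite{dgg}:
\[
\frac{\eta}{\im C_8(Q)}=
\left[\frac{\alpha_s(Q)}{\alpha_s(m_t)}\right]^{14/21}
\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{14/23}\le0.57
\qquad(Q\ge1~{\rm TeV}).
\]
Thus $|\Delta A_{CP}|$ is at most $1.5\,|\im C_8(Q)|$ for $\phi K^\pm$ and
$0.74\,|\im C_8(Q)|$ for $K^0\pi^\pm$. Equation~(\ref{main}) now gives
Eq.~(\ref{r4}). Adding Eq.~(\ref{r3}) with $\ell<2$ gives
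$|\im C_8(Q)|\le3.7\times10^{-3}N$, and hence the second pair of numbers in
(iv).

The proof of Eq.~(\ref{acp}) works for any unit combination of Pauli
matrices, so it also covers mixing-induced asymmetries at fixed mixing phase.
With ${\cal B}(B^0\to\phi K^0)=7.3\times10^{-6}$ one has $b_f=1.4$, and the
stop loop gives $|\Delta S_{\phi K_S}|\lesssim0.004\,N$, with no upper limit
imposed on $M_A$ or on the superpartner masses.

These results have three limitations. First, they do not exclude
cancellations in $d_e$, which can occur in mSUGRA \cite{cancel}. They fix how
large a cancellation must be: to obtain the asymmetries of $15\%$ and $20\%$
of Ref.~\cite{keum} from the stop loop, one needs $N\gtrsim40$ and
$N\gtrsim100$. Second, (i)--(iii) are leading-order statements. The omitted
threshold corrections grow with $\tan\beta$ \cite{dgg,hns} and can be of
order one near $\tan\beta=50$, where the assumption of (iii) also fails.
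Third, the numbers in (iv) are proportional to $|h_f|$, which has
perturbative and power corrections. The $\phi K$ coefficient of
Ref.~\cite{bhnr}, for instance, is about $50\%$ larger than ours.

To conclude, the mSUGRA spectrum cannot decouple the stop contribution to the
electron EDM while keeping a large CP violating stop contribution to
$b\to sg$. Without EDM cancellations, the limits on this contribution in
$B^\pm\to\phi K^\pm$ and $K^0\pi^\pm$ lie about 40 and 100 times below the
asymmetries of Ref.~\cite{keum}. For $\phi K^\pm$ the limit is comparable to
the uncertainty of the SM estimate itself.

\end{document}
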